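\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\area}{area}

\title[Generic primitive train tracks]{Generic primitive train tracks for pseudo-Anosov homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
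We prove that every pseudo-Anosov homeomorphism has a generic (trivalent) invariant train track whose transition matrix is primitive. This answers a question of Griebenow, who obtained irreducibility by giving up genericity. The track can be taken to be veering, its matrix is unimodular, and no orientability is assumed. The construction moves a layer of the veering triangulation past fan tetrahedra, and then replaces the folding map by a support map which follows the stable prongs. We also exhibit a veering track for which no choice of combinatorial support map gives an irreducible matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An invariant train track turns a pseudo-Anosov homeomorphism $f\colon S\to S$ into a nonnegative integer matrix. Two properties are commonly asked of such a track. It should be generic, that is, trivalent, so that the calculus of splits and folds applies to it. Its transition matrix should be irreducible, or better primitive, so that Perron--Frobenius theory applies.

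Each of genericity and irreducibility can be arranged separately. Agol \cite{A} showed that there is a generic track $\tau$ such that $f(\tau)$ folds to $\tau$. Such tracks are called \emph{veering}. The matrix of the folding sequence is reducible when the associated veering triangulation contains a \emph{wall} in the sense of Agol--Tsang \cite{AT}. Griebenow \cite[Theorem 1.1]{Gr} contracted the branches responsible for this and obtained an irreducible invariant track, which has switches of higher valence whenever there is a wall. He asked whether a generic irreducible track always exists \cite[Question 1.2]{Gr}. We show that it does.

\begin{thm}\label{mainthm}
Every pseudo-Anosov homeomorphism has a generic invariant train track whose transition matrix is primitive.
\end{thm}

Our definitions are those of \cite{Gr}. In particular, the transition matrix is indexed by all the branches, and is computed from a support map which sends switches to switches. We do not pass to a power of $f$ or add punctures to $S$.

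We prove a more precise statement, in which $S$ may be non-orientable and $f$ may reverse orientation. Let $S^\circ$ be the complement in $S$ of the singularities of $f$. Let $G$ be the group of homeomorphisms $g$ of $S$ which preserve each invariant foliation of $f$, stretching the unstable leaves by a constant factor $\lambda(g)$ and the stable leaves by $\lambda(g)^{-1}$. Put $G_+=\{g\in G:\lambda(g)\geq1\}$, so that $f\in G_+$.

\begin{thm}\label{fullthm}
There are a generic filling train track $\tau$ on $S$ with $3|\chi(S^\circ)|$ branches and, for each $g\in G_+$, a combinatorial support map for $g(\tau)\prec\tau$, with transition matrix $M(g)$, such that the following hold.
\begin{enumerate}
\item Each $g(\tau)$ folds to $\tau$. In particular, $\tau$ is a veering track for $f$.
\item If $\lambda(g)>1$, then $M(g)$ is primitive and has spectral radius $\lambda(g)$.
\item The support maps are bijective on switches, $\det M(g)=\pm1$, and $M(g_1g_2)=M(g_1)M(g_2)$.
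\item A single family of rectangles, indexed by the branches of $\tau$, is a Markov partition with matrix $M(g)$ for every $g$ with $\lambda(g)>1$.
\end{enumerate}
\end{thm}

The proof rests on the fact that the transition matrix depends on the support map, and that the composition of the folds in (1) is not the only support map available. We take $\tau$ dual to a triangulation by saddle connections in which exactly one stable prong begins in each triangle. We then send each switch of $f(\tau)$ to the switch of $\tau$ with the same prong. This rule can reverse the direction of a branch. The obstruction turns out to be a local one, namely an edge whose fold is a \emph{fan}. Folding such edges is a finite process which preserves invariance. When it ends, the stable prongs cut out a rectangle of positive width for every branch, and primitivity follows from the density of the unstable leaves.

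One cannot simply keep an arbitrary veering track and change its support map.

\begin{thm}\label{sharpthm}
There are an orientation-preserving pseudo-Anosov homeomorphism $f$ of an orientable surface and a veering track $\tau$ for $f$ such that every combinatorial support map for $f(\tau)\prec\tau$ has reducible transition matrix.
\end{thm}

\subsection{Connections to literature}\label{discuss}

The closest earlier result is Griebenow's theorem. Generic irreducible tracks are sometimes attributed to Papadopoulos--Penner \cite[Theorem 4.1]{PP}. As explained in \cite[Section 1.1]{Gr}, following an observation of Leininger, the support maps there need not respect switches, and the argument appears to give the conclusion only for a power of $f$. For the tracks of Bestvina--Handel \cite{BH} and Hironaka--Tsang \cite{HT}, the Perron--Frobenius property concerns the block of real branches, leaving out the infinitesimal ones. Markov partitions with sides on prongs are classical \cite{FLP}; see \cite{C} for a recent treatment. The additional point here is that the track associated to the partition is trivalent.

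We use Gu\'eritaud's flat description \cite{Gu} of Agol's triangulation. The triangulations which we call layers are the sections of Minsky--Taylor \cite{MT}. Their partial order, and the correspondence between triangles and vertical prongs, appear in work of Bell--Delecroix--Gadre--Guti\'errez-Romo--Schleimer \cite[Section 2]{BDGGS}, which builds on Delecroix--Ulcigrai \cite{DU}. Our rectangles are in the spirit of Veech's zippered rectangles. The distinction between toggles and fans is that between hinge and non-hinge tetrahedra in Futer--Gu\'eritaud \cite{FG}; we use the names of Schleimer--Segerman \cite{SS}. The example in Theorem~\ref{sharpthm} uses Penner's construction \cite{P1} and his device of composing twists with a rotation \cite{P2}.

Our proof gives a sufficient condition for a veering track to have a primitive support map, and Theorem~\ref{sharpthm} shows that some condition is needed. We leave the following open.

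\begin{qn}
Exactly which veering tracks admit a combinatorial support map with irreducible transition matrix?
\end{qn}

\section{Background}\label{background}

A nonnegative square matrix is \term{irreducible} if each entry is positive in some positive power of the matrix, and \term{primitive} if a single power has all entries positive.

Let $S$ be a connected finite-type surface without boundary with $\chi(S)<0$, and let $f\colon S\to S$ be pseudo-Anosov. Let $\bar S$ be the closed surface obtained by filling in the punctures, and let $\Sigma\subset\bar S$ be the finite nonempty set of punctures and singularities. The measured foliations of $f$ give $S^\circ=\bar S\setminus\Sigma$ a flat structure with transition maps $(x,y)\mapsto(\pm x+x_0,\pm y+y_0)$. Unstable leaves are \term{horizontal} and stable leaves are \term{vertical}. Each $g\in G$ is a diffeomorphism of $S^\circ$ with derivative $\operatorname{diag}(\pm\lambda(g),\pm\lambda(g)^{-1})$.

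A \term{prong} is a horizontal or vertical ray issuing from a point of $\Sigma$. A puncture has at least one horizontal prong, and any other point of $\Sigma$ has at least three. A \term{saddle connection} is a straight segment with endpoints in $\Sigma$ and interior in $S^\circ$. We use three standard facts \cite{FLP}.
\begin{enumerate}
\item[(F1)] No saddle connection is horizontal or vertical.
\item[(F2)] There are finitely many saddle connections below any given length.
\item[(F3)] Each nonempty open set meets every sufficiently long horizontal segment.
\end{enumerate}
The last is the uniform version of the density of infinite half-leaves. Indeed, by (F1), a limit of longer and longer segments avoiding an open set contains an infinite half-leaf avoiding it.

Let $X$ be the universal cover of $S^\circ$ and $\hat X$ its metric completion. The added points are called \term{singular}. Fix a developing map $(x,y)\colon\hat X\to\RR^2$, which gives meaning to left and right. A horizontal leaf of $X$ is \term{regular} if it is not a prong. All but countably many leaves are regular, and $x$ maps each regular leaf isometrically onto $\RR$.

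A \term{rectangle} is the closure in $\hat X$ of an open subset of $X$ which develops homeomorphically onto a product of two bounded open intervals. It develops homeomorphically onto the closed product. By uniqueness of lifts, the union of two rectangles with overlapping interiors also develops injectively. A \term{cross-section} of a rectangle is a horizontal segment joining its vertical sides.

Consider a family of rectangles which is invariant under the deck group, has finitely many orbits, has disjoint interiors, and projects onto $\bar S$. Let $\tilde g$ be a lift of $g\in G$. The family is a \term{Markov partition} for $g$ if, whenever $R,R'$ are members and the interiors of $R$ and $\tilde g(R')$ meet, the intersection has the width of $R$ and the height of $\tilde g(R')$. The matrix of the partition counts, for each $R'$, the number of such $R$ in each orbit.

\subsection{Train tracks}\label{tts}

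We refer to \cite{PH} for train tracks. Their complementary regions may not be nullgons, unpunctured monogons or unpunctured bigons. A track is \term{filling} if these regions are disks with at most one puncture, and \term{generic} if every switch is trivalent. A generic switch has one \term{large} half-branch on one side and two \term{small} half-branches on the other. A \term{smooth turn} consists of the large half-branch and one of the small ones. A branch is large if it is large at both ends. A \term{train path} is an edge path which makes only smooth turns. We always draw a generic switch, in some smooth chart, as $\{y=\pm\phi(x)\}$, where $\phi$ is a fixed smooth function which vanishes for $x\le0$ and is positive for $x>0$.

A \term{support map} for $\tau'\prec\tau$ is a $C^1$ map $\sigma\colon S\to S$, homotopic to the identity, which sends $\tau'$ into $\tau$ and sends tangent lines of $\tau'$ isomorphically to tangent lines of $\tau$. It is \term{combinatorial} if it sends switches to switches. The track $\tau$ is \term{invariant} for $g$ if $g(\tau)\prec\tau$. Given a combinatorial support map $\sigma$ for $g(\tau)\prec\tau$, the $(e,e')$ entry of the \term{transition matrix} is the number of times $\sigma(g(e'))$ runs over the branch $e$.

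A \term{split} replaces a large branch by two parallel strands joined by a diagonal branch. A \term{fold} is the inverse move. It comes with a combinatorial support map which sends the diagonal onto the large branch. We say $\tau'$ \term{folds to} $\tau$ if a finite sequence of folds and isotopies takes $\tau'$ to $\tau$. As in \cite{Gr}, a generic track $\tau$ is \term{veering} for $f$ if $f(\tau)$ folds to $\tau$.

It will be enough to construct support maps on the tracks themselves.

\begin{lemma}\label{extend}
Let $\tau',\tau\subset S^\circ$ be generic tracks, and let $s\colon\tau'\to\tau$ be homotopic in $S^\circ$ to the inclusion. Suppose $s$ sends switches to switches, branches to nonconstant train paths, and smooth turns to smooth turns. Then, after reparametrization on each branch, $s$ extends to a combinatorial support map for $\tau'\prec\tau$.
\end{lemma}

\begin{proof}
Consider the two smooth turns at a switch of $\tau'$. If their images are distinct, then the large half-branch goes to the large half-branch, and we define the extension near the switch by $(x,y)\mapsto(x,\pm y)$ in the standard charts. If their images agree, we use $(x,y)\mapsto x$ followed by a regular parametrization of the image turn. Parametrize the remainder of each branch regularly and extend over a tubular neighborhood of it. This gives a smooth map to $S^\circ$ from a regular neighborhood of $\tau'$, homotopic to the inclusion. By homotopy extension it extends to a map of $S$ homotopic to the identity and equal to the identity near $\Sigma$. Finally, smooth this map away from $\tau'$.
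\end{proof}

\subsection{Triangulations}\label{triang}

\begin{defn}
A \term{layer} is a triangulation of $\bar S$ by saddle connections, with vertex set $\Sigma$, such that each lift of a triangle to $\hat X$ lies in a rectangle.
\end{defn}

Triangulations need not be simplicial. We use the same name for a layer and for its lift to $\hat X$. For a lifted triangle $t$ or edge $e$, let $\bx(t)$ or $\bx(e)$ be the smallest rectangle containing it. The width and height of $t$ or $e$ are those of its box.

The three vertices of $t$ lie on the boundary of $\bx(t)$, and by (F1) each of the four sides contains exactly one of them. So exactly one vertex is a corner. After translating and reflecting the coordinates, $\bx(t)=[0,w]\times[0,h]$ and the vertices are
\begin{equation}\label{normal}
A=(0,0),\qquad B=(w,b),\qquad C=(c,h),\qquad 0<c<w,\quad 0<b<h.
\end{equation}
Thus $t$ has a unique widest side $AB$ and a unique tallest side $AC$. Exactly one horizontal prong begins in $t$, at $B$, and exactly one vertical prong begins in $t$, at $C$. Since no edge is vertical, \emph{the triangles of any layer are in bijection with the vertical prongs}.

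The \term{tie} $I(t)$ is the initial segment of the vertical prong of $t$ whose length is the height of $t$. In the coordinates \eqref{normal}, $I(t)=\{c\}\times[0,h]$. See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\begin{scope}[yshift=-0.8cm]
\draw[dotted] (0,0) rectangle (4,3);
\draw (0,0) node[left]{$A$} -- (4,1.2) node[right]{$B$} -- (1.5,3) node[above]{$C$} -- cycle;
\draw[very thick] (1.5,3) -- (1.5,0) node[below]{$I(t)$};
\end{scope}
\begin{scope}[xshift=6.3cm]
\fill[gray!25] (1.3,0) rectangle (2.8,1);
\draw[dotted] (0,-1.1) rectangle (4,2.2);
\draw (0,0) node[left]{$A$} -- (2.8,-1.1) node[below]{$D$} -- (4,1) node[right]{$B$} -- (1.3,2.2) node[above]{$C$} -- cycle;
\draw (0,0) -- (4,1);
\draw[very thick] (1.3,2.2) -- (1.3,0);
\draw[very thick] (2.8,-1.1) -- (2.8,1);
\end{scope}
\begin{scope}[xshift=12.6cm]
\draw[dotted] (0,-1.1) rectangle (4,2.2);
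\draw (0,0) node[left]{$A$} -- (1.3,-1.1) node[below]{$D$} -- (4,1) node[right]{$B$} -- (2.8,2.2) node[above]{$C$} -- cycle;
\draw (0,0) -- (4,1);
\draw[very thick] (2.8,2.2) -- (2.8,0);
\draw[very thick] (1.3,-1.1) -- (1.3,1);
\end{scope}
\end{tikzpicture}
\caption{Left: a triangle with its box and its tie. Middle: a toggle, with the rectangle $R(AB)$ of Section~\ref{ties} shaded. Right: a fan, where the two ties occur in the opposite order to their triangles.}
\label{fig}
\end{figure}

The \term{dual track} $\tau(T)$ of a layer $T$ has a switch in each triangle and a branch across each edge. The large half-branch at each switch points to the tallest side. We give switches and branches the names of their triangles and edges. The cusp in the triangle \eqref{normal} faces $B$, so the complementary region around $p\in\Sigma$ is a disk with one cusp for each horizontal prong at $p$. Hence $\tau(T)$ is a generic filling train track on $S$. It is a deformation retract of $S^\circ$, so it has $3|\chi(S^\circ)|$ branches and its lift to $X$ is a tree.

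An edge is \term{foldable} if it is the widest side of both adjacent triangles. We may then choose coordinates in which the edge is $AB$ and the triangles are $ABC$ and $ABD$, with $A,B,C$ as in \eqref{normal} and
\begin{equation}\label{normal2}
D=(d,-k),\qquad 0<d<w,\quad k>0.
\end{equation}
The union of their boxes is a rectangle $[0,w]\times[-k,h]$, and $c\ne d$ by (F1). Replacing $AB$ by the other diagonal $CD$ of the convex quadrilateral $ADBC$ therefore gives another layer. We call this move a \term{fold}. The new edge $CD$ is the tallest side of both new triangles, so its dual branch is large, and splitting that branch recovers the old track. Thus the dual tracks also differ by a fold.

Since a triangle has only one widest side, the two triangles at a foldable edge are distinct in $\bar S$, and different foldable edges have no triangle in common.

Write $T'\preceq T$ if $T$ is obtained from $T'$ by a finite, possibly empty, sequence of folds. A fold strictly increases the sum of the heights of the edges, so $\preceq$ is a partial order. The group $G$ acts on layers and preserves this order.

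We obtain layers from Gu\'eritaud's construction.

\begin{thm}[{\cite[Proposition 2.1 and Remark 2.2]{Gu}}]\label{delaunay}
For $r>0$, consider the rectangles which are maximal among those with ratio of width to height equal to $r$. The convex hulls of the singular points on their boundaries define a cellulation $\mathcal D_r$ of $\bar S$. Outside a locally finite set of values of $r$, this is a triangulation and is locally constant in $r$. At an exceptional value, some cells are quadrilaterals with a vertex on each side of a rectangle. As $r$ decreases through this value, the diagonal joining the vertical sides is exchanged for the diagonal joining the horizontal sides.
\end{thm}

This is stated in \cite{Gu} for orientable surfaces. For non-orientable $S$, apply it to the orientation double cover. The cellulations depend only on the flat structure and its two foliations, so they descend to $\bar S$.

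\begin{cor}\label{start}
There is a layer $T_0$ with $g(T_0)\preceq T_0$ for every $g\in G_+$.
\end{cor}

\begin{proof}
Take $T_0=\mathcal D_r$ with $r$ not exceptional. Then $g(T_0)=\mathcal D_{\lambda(g)^2r}$. The finitely many exchanges which occur as the ratio decreases from $\lambda(g)^2r$ to $r$ are folds.
\end{proof}

\section{Geometry of veering train tracks}\label{geometry}

\subsection{Constructing reduced layers}\label{reduced}

\begin{defn}
A fold is a \term{fan} if the slopes of the old and new edges have the same sign, and a \term{toggle} otherwise. In the coordinates \eqref{normal} and \eqref{normal2}, it is a fan if $c>d$ and a toggle if $c<d$. A layer is \term{reduced} if it admits no fan fold.
\end{defn}

These notions are unchanged by reflecting or rescaling the coordinates, so they are preserved by $G$.

\begin{lemma}\label{terminate}
There is no infinite sequence of fan folds.
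\end{lemma}

\begin{proof}
For a triangle $t$, let $u(t)$ be the width of the side which is neither widest nor tallest. In the coordinates \eqref{normal} we have $u(t)=w-c$, and
\begin{equation}\label{areabound}
2\area(t)=wh-bc>u(t)\,h.
\end{equation}
Consider a fan fold, so $c>d$. Before the fold, $u(ABC)=w-c$ and $u(ABD)=d$. After it, $CD$ is the tallest side of both triangles, the widest side of $BCD$ is $BD$, and the widest side of $ACD$ is $AC$. Hence $u(BCD)=w-c$ and $u(ACD)=d$.

So the minimum $u_0>0$ of $u$ over the triangles is constant along a sequence of fan folds. By \eqref{areabound}, every edge which appears in the sequence has height less than $2\area(S^\circ)/u_0$. The widths are bounded too, since a fold replaces an edge by a narrower one. By (F2), only finitely many edges appear. The sum of the heights increases at each step, so the sequence is finite.
\end{proof}

\begin{lemma}\label{commute}
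Suppose $T\preceq U$ with $U$ reduced, and let $T_1$ be obtained from $T$ by a fan fold. Then $T_1\preceq U$.
\end{lemma}

\begin{proof}
Let $e$ be the folded edge, and choose a sequence of folds from $T$ to $U$. A fold removes a triangle only by folding its widest side. So the two triangles at $e$ survive until $e$ is folded. They cannot survive in $U$, which is reduced, so $e$ is folded at some step. All earlier folds take place outside these two triangles. We may therefore move the fold of $e$ to the start of the sequence without changing the outcome.
\end{proof}

\begin{prop}\label{goodlayer}
There is a reduced layer $T$ with $g(T)\preceq T$ for every $g\in G_+$.
\end{prop}

\begin{proof}
Start with the layer $T_0$ of Corollary~\ref{start} and perform fan folds, in any order, for as long as possible. By Lemma~\ref{terminate} we reach a reduced layer $T$. For $g\in G_+$ we have $g(T_0)\preceq T_0\preceq T$, and $g(T)$ is obtained from $g(T_0)$ by fan folds. Applying Lemma~\ref{commute} to each of these folds, with $U=T$, gives $g(T)\preceq T$.
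\end{proof}

\subsection{Ties and rectangles}\label{ties}

In this subsection we work in $\hat X$.

\begin{lemma}\label{nested}
Suppose $T'\preceq T$, and let $t'$ and $t$ be triangles of $T'$ and $T$ with the same vertical prong. Then $I(t')\subseteq I(t)$.
\end{lemma}

\begin{proof}
It suffices to consider one fold. The only vertical prongs which begin in the quadrilateral $ADBC$ are those at $C$ and $D$. Their ties have lengths $h$ and $b+k$ before the fold, and both have the greater length $h+k$ after it. Ties of triangles outside the folded quadrilaterals do not change.
\end{proof}

Let $e$ be an edge of a layer, with triangle $t^-$ on its left and $t^+$ on its right. The coordinate $x$ is constant on each tie, and we put
\[
\ell(e)=x(I(t^+))-x(I(t^-)).
\]
This number is unchanged by translating or reflecting the coordinates, so it depends only on the image of $e$ in $\bar S$. The next lemma is the reason for working with reduced layers.

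\begin{lemma}\label{positive}
Both $I(t^-)$ and $I(t^+)$ contain a segment joining the bottom of $\bx(e)$ to its top. If the layer is reduced, then $\ell(e)>0$.
\end{lemma}

\begin{proof}
In the triangle $t$ of \eqref{normal}, the three sides have boxes
\[
\bx(AC)=[0,c]\times[0,h],\quad \bx(BC)=[c,w]\times[b,h],\quad \bx(AB)=[0,w]\times[0,b].
\]
The tie $\{c\}\times[0,h]$ is the right side of the first, and $t$ lies to the right of $AC$. It contains the left side of the second, and $t$ lies to the left of $BC$. It crosses the third strictly between its vertical sides. This proves the first claim.

It also shows that $I(t^-)$ runs along the left side of $\bx(e)$ unless $e$ is the widest side of $t^-$, in which case it runs through the interior. The same holds for $I(t^+)$ and the right side. So $\ell(e)>0$ if $e$ is not foldable.

If $e=AB$ is foldable, then $t^-=ABC$ and $t^+=ABD$, so $\ell(e)=d-c$. This is positive exactly when the fold is a toggle.
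\end{proof}

For an edge $e$ of a reduced layer $T$, let $R(e)=R_T(e)$ be the part of $\bx(e)$ between the two ties. It is a rectangle of width $\ell(e)$ with the same height as $e$.

Read from left to right, a regular leaf $L$ crosses a bi-infinite sequence of triangles and edges
\[
\ldots,\ t_i,\ e_i,\ t_{i+1},\ e_{i+1},\ \ldots,
\]
which we call its \term{itinerary} in $T$. In each triangle it crosses the tallest side and one other side. So the itinerary is a train path in the lift of $\tau(T)$, and in particular an embedded line in this tree. Every branch and every smooth turn occurs in the itinerary of some regular leaf, because it is taken by an interval of horizontal leaves.

\begin{lemma}\label{leaf}
Let $T$ be reduced and let $L$ be a regular leaf with itinerary as above.
\begin{enumerate}
\item The ties which meet $L$ are exactly the $I(t_i)$, and $I(t_i)\cap L$ is a single point $z_i$.
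\item The sequence $x(z_i)$ is strictly increasing and unbounded in both directions.
\item The rectangles $R(e)$ which meet $L$ are exactly the $R(e_i)$, and $R(e_i)\cap L$ is the cross-section $[z_i,z_{i+1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A regular leaf meets a rectangle in a single cross-section or not at all. Every cross-section of $\bx(t)$ meets $t$, and meets $I(t)$ in one point. So $L$ meets $I(t)$ if and only if it meets $t$, which gives (1). By definition $x(z_{i+1})-x(z_i)=\ell(e_i)$. These differences are positive by Lemma~\ref{positive} and take finitely many values, which gives (2). Every cross-section of $\bx(e)$ meets both $e$ and $R(e)$, so $L$ meets $R(e)$ if and only if it meets $e$. The vertical sides of $R(e_i)$ lie on $I(t_i)$ and $I(t_{i+1})$, which gives (3).
\end{proof}

\begin{cor}\label{tiling}
The rectangles $R(e)$ of a reduced layer have disjoint interiors, and their images cover $\bar S$.
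\end{cor}

\begin{proof}
By Lemma~\ref{leaf}, they divide every regular leaf into segments with disjoint interiors. Regular leaves are dense, so the rectangles have disjoint interiors and dense union. The image of this union in $\bar S$ is a finite union of compact sets, so it is all of $\bar S$.
\end{proof}

\section{Constructing primitive train tracks}\label{construct}

We can now define the support map which replaces the composition of folds.

\begin{prop}\label{support}
Let $T'\preceq T$ be reduced layers. There is a combinatorial support map $\sigma=\sigma_{T',T}$ for $\tau(T')\prec\tau(T)$ whose restriction to $\tau(T')$ is homotopic in $S^\circ$ to the inclusion, and lifts to $X$ with the following properties.
\begin{enumerate}
\item Each switch goes to the switch with the same vertical prong.
\item If a branch $e'$ goes to the train path $(e_1,\ldots,e_m)$, then every cross-section of $R_{T'}(e')$ on a regular leaf is a concatenation of cross-sections of $R_T(e_1),\ldots,R_T(e_m)$.
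\end{enumerate}
\end{prop}

\begin{proof}
The lifts of the two tracks are trees. Define $\sigma$ on switches by (1), and send each branch linearly to the arc joining the images of its endpoints. This map commutes with the deck group. Since $X$ is contractible, it descends to a map $\tau(T')\to\tau(T)$ which is homotopic in $S^\circ$ to the inclusion.

Let $L$ be a regular leaf. Let $t'_j,e'_j,z'_j$ and $t_i,e_i,z_i$ be the triangles, edges and points of Lemma~\ref{leaf} for $T'$ and $T$ respectively. By Lemma~\ref{nested},
\[
z'_j\in I(t'_j)\subseteq I(\sigma(t'_j)).
\]
So Lemma~\ref{leaf}(1) provides an index $i(j)$ with $\sigma(t'_j)=t_{i(j)}$ and $z'_j=z_{i(j)}$. By Lemma~\ref{leaf}(2), applied to both layers, $i(j)$ is strictly increasing in $j$. Therefore $\sigma$ sends $e'_j$ to the nonconstant train path $(e_{i(j)},\ldots,e_{i(j+1)-1})$, and it maps the itinerary of $L$ in $T'$ homeomorphically onto the itinerary of $L$ in $T$.

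Every branch and every smooth turn lies on such an itinerary. So Lemma~\ref{extend} applies, and $\sigma$ extends to a combinatorial support map. Property (2) follows from Lemma~\ref{leaf}(3) and the equality $[z'_j,z'_{j+1}]=[z_{i(j)},z_{i(j+1)}]$.
\end{proof}

Fix a reduced layer $T$ as in Proposition~\ref{goodlayer}, and let $\tau=\tau(T)$. For $g\in G_+$, the track $g(\tau)$ is dual to the reduced layer $g(T)\preceq T$. Thus $\sigma_{g(T),T}$ is a combinatorial support map for $g(\tau)\prec\tau$, and it is bijective on switches. Let $M(g)$ be its transition matrix, and write
\[
\hat g=\sigma_{g(T),T}\circ g\colon\tau\to\tau.
\]

\begin{lemma}\label{mult}
For $g_1,g_2\in G_+$ we have $M(g_1g_2)=M(g_1)M(g_2)$.
\end{lemma}

\begin{proof}
Choose lifts $\tilde g_1,\tilde g_2$ to $\hat X$, and lift $g_1g_2$ to $\tilde g_1\tilde g_2$. The corresponding lifts of $\hat g_1\circ\hat g_2$ and $\widehat{g_1g_2}$ both send the switch with vertical prong $p$ to the switch with vertical prong $\tilde g_1\tilde g_2(p)$. Both send branches to train paths, and a train path in a tree is determined by its endpoints. So the two maps agree up to parametrization.
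\end{proof}

\begin{lemma}\label{markov}
If $\lambda(g)>1$, the rectangles $R(e)$ of $T$ form a Markov partition for $g$ with matrix $M(g)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{tiling}, the rectangles have disjoint interiors and project onto $\bar S$. Let $\tilde g$ be a lift of $g$, let $e'$ be a lifted edge, and put $Q=\tilde g(R(e'))$. The map $\tilde g$ takes boxes to boxes and ties to ties, so $Q=R_{g(T)}(\tilde g(e'))$.

Let $(e_1,\ldots,e_m)$ be the image of $\tilde g(e')$ under $\sigma_{g(T),T}$. By Proposition~\ref{support}(2) and the density of regular leaves, $Q$ is the union of the rectangles $Q\cap R(e_i)$, and each of these has the width of $R(e_i)$ and the height of $Q$. The interior of any other $R(e)$ is then disjoint from that of $Q$. This is the Markov property. The number of $e_i$ lying over a given branch $e$ is $M(g)_{e,e'}$ by definition.
\end{proof}

\begin{lemma}\label{primitive}
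If $\lambda(g)>1$, then $M(g)$ is primitive and has spectral radius $\lambda(g)$.
\end{lemma}

\begin{proof}
The rectangle $\tilde g^n(R(e'))$ has width $\lambda(g)^n\ell(e')$, which tends to infinity because $\ell(e')>0$. By (F3), for all large $n$ the image of its interior in $S^\circ$ meets the image of the interior of every $R(e)$. There are finitely many branches, so by Lemma~\ref{markov} every entry of $M(g^n)$ is positive for large $n$. By Lemma~\ref{mult}, $M(g^n)=M(g)^n$, so $M(g)$ is primitive.

Adding widths in the proof of Lemma~\ref{markov} gives $\sum_e\ell(e)M(g)_{e,e'}=\lambda(g)\ell(e')$. Thus $\ell$ is a positive left eigenvector, and its eigenvalue $\lambda(g)$ is the spectral radius.
\end{proof}

\begin{lemma}\label{unimodular}
For every $g\in G_+$ we have $\det M(g)=\pm1$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the local system on $\tau$ with fiber $\ZZ$ whose two generators at a point are the two orientations of the tangent line there. The derivative of $\hat g$ identifies $\mathcal O$ with $\hat g^*\mathcal O$. So $\hat g$ acts on the exact sequence of cellular homology
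\[
0\to H_1(\tau;\mathcal O)\to C_1(\tau;\mathcal O)\to C_0(\tau;\mathcal O)\to H_0(\tau;\mathcal O)\to0.
\]
An oriented branch, with its own orientation as coefficient, gives an element of $C_1$ which does not depend on the orientation chosen. These elements form a basis. Since $\hat g$ immerses each branch, it acts in this basis by $M(g)$.

The action on $C_0$ is a signed permutation, because $\hat g$ permutes the switches. The actions on $H_0$ and $H_1$ are isomorphisms, because $\tau$ is a deformation retract of $S^\circ$ and so $\hat g$ is a homotopy equivalence. By the five lemma, $M(g)$ is invertible over $\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mainthm} and~\ref{fullthm}]
Take $\tau=\tau(T)$ with the support maps $\sigma_{g(T),T}$. By Section~\ref{triang}, $\tau$ is a generic filling track on $S$ with $3|\chi(S^\circ)|$ branches. Part (1) of Theorem~\ref{fullthm} holds because $g(T)\preceq T$. Part (2) is Lemma~\ref{primitive}. Part (3) follows from Proposition~\ref{support}(1) and Lemmas~\ref{mult} and~\ref{unimodular}. Part (4) is Lemma~\ref{markov}. Theorem~\ref{mainthm} is the case $g=f$.
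\end{proof}

\begin{ex}
Let $\mu=1+\sqrt2$, and let $S$ be the once-punctured torus obtained from the lattice spanned by $e_1=(1,\mu)$ and $e_2=(\mu,-1)$. The map $f=\operatorname{diag}(\mu^2,\mu^{-2})$ preserves this lattice. The layer with edges $e_1$, $e_2$ and $e_3=e_1+e_2$ is reduced, and $\ell=(1,\mu,\sqrt2)$. The composition of folds and the map of Proposition~\ref{support} have transition matrices
\[
\begin{bmatrix}5&2&0\\2&1&0\\2&2&1\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}3&4&2\\0&3&2\\2&2&1\end{bmatrix}
\]
respectively. The first is reducible, since $e_3$ runs only over itself. The second, for the same track, has positive square.
\end{ex}

\section{A veering track with no irreducible support map}\label{sharp}

To prove Theorem~\ref{sharpthm}, we build an example in which $f(\tau)$ and $\tau$ differ by so few folds that the support map is forced on an invariant set of branches. We use Penner's theorem \cite[Theorem 3.1]{P1}: given two multicurves in minimal position which fill an oriented surface, a product of positive twists about components of the first and negative twists about components of the second is pseudo-Anosov, provided every component is used.

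Plumb eighteen oriented annuli with oriented cores $\gamma_i$, $i\in\ZZ/18$, so that $\gamma_i$ crosses $\gamma_{i+1}$ once, positively, and there are no other crossings. Let $S$ be the interior of the resulting surface. It has an orientation-preserving symmetry $\rho$ of order $9$ with $\rho(\gamma_i)=\gamma_{i-2}$. Every complementary region of the curves is a once-punctured disk, so the even curves and the odd curves satisfy the hypotheses of Penner's theorem.

Replace each crossing by a large branch shared by the two curves. Do this so that, seen from the even curve, the odd curve arrives from the left and departs to the right. Alternate corners of each complementary region become cusps, and we obtain a $\rho$-invariant generic track $\kappa$ with $54$ branches. Call the $18$ shared branches \term{marked}. When a marked branch is split, the new diagonal inherits the mark.

Each $\gamma_i$ is an embedded closed train path with four branches. Its switches are alternately \term{merging}, with the large half-branch pointing forward, and \term{diverging}, with the large half-branch pointing backward. The other branches are attached on one side of $\gamma_i$ at merging switches and on the opposite side at diverging switches.

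A branch of $\gamma_i$ running from a merging switch to a diverging switch is large. One of its two splits slides these switches past each other along $\gamma_i$; call this a \term{split along} $\gamma_i$. After it, $\gamma_i$ still has four branches and two switches of each kind. The fold which undoes it maps $\gamma_i$ homeomorphically to itself, branch by branch, preserving marks.

Split the two marked branches along $\gamma_i$, and then the two unmarked ones. Fix the order of these four splits, for all $i$, compatibly with $\rho$. Together they move the merging switches forward by half a turn and the diverging switches backward by half a turn. So they take $\kappa$, with its marks, to $\delta_i(\kappa)$, where $\delta_i$ is a Dehn twist about $\gamma_i$. Branches merge from the left when $i$ is even and from the right when $i$ is odd. Hence the $\delta_i$ have one handedness for even $i$ and the other for odd $i$.

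Call the eight pairwise disjoint curves $\gamma_{2j}$ and $\gamma_{2j+9}$, for $j=0,1,2,3$, \term{active}. Let $\tau$ be obtained from $\kappa$ by performing the first $j$ splits along $\gamma_{2j}$ and along $\gamma_{2j+9}$, for each such $j$. Let $\tau'$ be obtained from $\tau$ by performing the next split along each active curve.

\begin{lemma}\label{example}
The map $F=\delta_6\delta_{15}\rho$ is isotopic to a pseudo-Anosov homeomorphism $f$, and $F(\tau)$ is isotopic to $\tau'$, respecting marks. In particular, $\tau$ is veering for $f$.
\end{lemma}

\begin{proof}
The track $\rho(\tau)$ is obtained from $\kappa$ by one, two and three splits along $\gamma_0,\gamma_2,\gamma_4$ respectively, and likewise along $\gamma_9,\gamma_{11},\gamma_{13}$. The track $\tau'$ has these same splits, together with all four splits along $\gamma_6$ and along $\gamma_{15}$. So $\tau'$ is isotopic to $F(\tau)$.

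Since $\rho^9$ is the identity, $F^9$ is the product of the conjugates $\rho^k\delta_6\delta_{15}\rho^{-k}$ for $k=0,\ldots,8$. This product contains each $\delta_i$ exactly once. By Penner's theorem the mapping class of $F^9$ is pseudo-Anosov, and hence so is that of $F$.
\end{proof}

\begin{lemma}\label{rigid}
Every combinatorial support map $\sigma$ for $\tau'\prec\tau$ sends each marked branch onto a single marked branch.
\end{lemma}

\begin{proof}
Let $\sigma_0\colon\tau'\to\tau$ be the composition of the eight folds. Call a switch of $\tau'$ \term{old} if it is not an endpoint of one of the eight new diagonals. At an old switch, $\sigma_0$ maps the three half-branches bijectively to those at the image switch.

Both tracks are deformation retracts of $S$, so they lift to trees in its universal cover. Lift $\sigma$ and $\sigma_0$ to maps between these trees which commute with the deck group. The lifts are a bounded distance apart. Therefore they send any bi-infinite train path homeomorphically onto the same line, with the same orientation.

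Let $v$ be an old switch, and let $r$ be an infinite train path leaving $v$ along its large half-branch. We claim that
\begin{equation}\label{ray}
\sigma(v)\in\sigma_0(r).
\end{equation}
Extend $r$ backward to two bi-infinite train paths, one through each small half-branch at $v$. Their images under $\sigma_0$ are lines in a tree which intersect exactly in $\sigma_0(r)$. The same lines are their images under $\sigma$, so both contain $\sigma(v)$. This proves \eqref{ray}.

Now let $\beta$ be a marked branch of $\tau'$. Suppose first that it lies on no active curve. Then $\beta$ is large, both its endpoints are old, and $\sigma_0(\beta)$ is a single marked branch. Applying \eqref{ray} at both endpoints, along a line through a lift of $\beta$, gives $\sigma(\beta)\subseteq\sigma_0(\beta)$. Equality holds because $\sigma(\beta)$ is a nonconstant train path.

Suppose instead that $\beta$ lies on an active curve $\gamma$. Number the switches on a lift of $\gamma$ by $\ZZ$, in the forward direction and in both trees, so that $\sigma_0(n)=n$. Then $\sigma$ induces a strictly increasing map $\ZZ\to\ZZ$ with $\sigma(n+4)=\sigma(n)+4$. So $\sigma(n)=n+a$ for some integer $a$. Only one branch of $\gamma$ was split in passing from $\tau$ to $\tau'$, so $\gamma$ has an old merging switch and an old diverging switch. By \eqref{ray}, the first gives $a\ge0$ and the second gives $a\le0$. Thus again $\sigma(\beta)=\sigma_0(\beta)$, which is a single marked branch.
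\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpthm}]
Take $f$ and $\tau$ as in Lemma~\ref{example}, and let $\sigma$ be any combinatorial support map for $f(\tau)\prec\tau$. Identify $f(\tau)$ with $\tau'$ by an isotopy. By Lemmas~\ref{example} and~\ref{rigid}, $\sigma\circ f$ sends each of the $18$ marked branches of $\tau$ onto a marked branch. So no iterate carries a marked branch over any of the other $36$ branches, and the transition matrix is reducible.
\end{proof}

\end{document}
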